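\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\E{{\mathcal{E}}}
\def\N{{\mathcal{N}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\Der}{Der}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Exponents of nested free arrangements\\ and the free path problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For free arrangements $\B\subset\A$, we bound in terms of the exponents the number of $H\in\A\setminus\B$ for which $\B\cup\{H\}$, or $\A\setminus\{H\}$, is not free. The bound holds in any dimension and for any size of $\A\setminus\B$, and it contains both free path theorems of Abe and Yamaguchi. We show that their theorem on three hyperplanes fails in every dimension at least four, and we determine exactly when it fails. Nevertheless, we prove that adding or deleting at most three hyperplanes preserves freeness for combinatorial reasons only, in every dimension.
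\end{abstract}

\section{Introduction}

Let $\K$ be a field, $V=\K^\ell$, and let $S=\K[x_1,\ldots,x_\ell]$ be the coordinate ring of $V$. An \textbf{arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. It need not be essential. Put $Q(\A):=\prod_{H\in\A}\alpha_H$ and
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \mbox{for all }H\in\A\}.
$$
We call $\A$ \textbf{free} if $D(\A)$ is a free $S$-module. The degrees of a homogeneous basis are then the \textbf{exponents} $\exp(\A)$. If $\A\neq\emptyset$, the Euler derivation $\theta_E$ accounts for one exponent $1$. The elements of the intersection lattice $L(\A)$ are called \textbf{flats}, and $L_2(\A)$ is the set of flats of codimension two. We write $\A_X:=\{H\in\A\mid X\subset H\}$ and $\A^H:=\{K\cap H\mid K\in\A\setminus\{H\}\}$.

Let $\B\subset\A$ be free. Following Abe and Yamaguchi \cite{AY}, a \textbf{free path} from $\B$ to $\A$ is a chain of free arrangements from $\B$ to $\A$ that adds one hyperplane at each step. The interest in free paths comes from Terao's conjecture that freeness is determined by $L(\A)$. The conjecture was recently disproved over $\mathbb{F}_{121}$ by Tsujie \cite{Ts}. However, Abe \cite{A1,A2} proved that the lattice decides whether a single deletion from, or addition to, a free arrangement is free. So a free path carries freeness from one end to the other combinatorially.

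It is proved in \cite[Theorems 1.2 and 1.3]{AY} that a free path exists if $|\A\setminus\B|=2$, or if $|\A\setminus\B|=3$ and $\ell=3$. The same paper gives a pair with $|\A\setminus\B|=4$ and no free path. Chu \cite{C} then studied free resolutions after the deletion of two hyperplanes. To our knowledge, the case of three hyperplanes with $\ell\ge4$ has remained open. Our first result has no restriction on $\ell$ or on $|\A\setminus\B|$.

\begin{theorem}\label{ineq}
Let $\emptyset\ne\B\subset\A$ be free with $\exp(\B)=(1,d_2,\ldots,d_\ell)$ and $\exp(\A)=(1,e_2,\ldots,e_\ell)$, where $d_2\le\cdots\le d_\ell$ and $e_2\le\cdots\le e_\ell$. Put
$$
n_i:=e_i-d_i,\qquad \sigma:=\sum_{2\le i<j\le\ell}n_in_j,\qquad
\N:=\{X\in L_2(\A)\mid\B_X=\emptyset\}.
$$
Then $n_i\ge0$ for all $i$, and
\begin{align*}
|\{H\in\A\setminus\B\mid \B\cup\{H\}\mbox{ is not free}\}|&\le\sigma-\sum_{X\in\N}(|\A_X|-1),\\
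|\{H\in\A\setminus\B\mid \A\setminus\{H\}\mbox{ is not free}\}|&\le\sigma-|\N|.
\end{align*}
\end{theorem}

Note that $\sum n_i=|\A\setminus\B|$. So $\sigma\le1$ for two hyperplanes, and $\sigma\le2$ for three hyperplanes in $\K^3$. This recovers both theorems of \cite{AY}. We also obtain free paths of arbitrary length. Let $\Gamma$ be the graph on $\A\setminus\B$ in which $H$ and $K$ are adjacent if $H\cap K$ lies on a third hyperplane of $\A$.

\begin{cor}\label{sparse}
Let $\emptyset\ne\B\subset\A$ be free. Assume that for every $j\ge1$, any $j$ vertices of $\Gamma$ span fewer than
$$
\max\Big\{j,\ \frac j2+\frac{j^2}{2(\ell-1)}\Big\}
$$
edges. Then there is a free path from $\B$ to $\A$. In particular, there is one if $\Gamma$ is a forest.
\end{cor}

For three hyperplanes we have a complete answer.

\begin{theorem}\label{three}
Let $\B\subset\A$ be free with $|\A\setminus\B|=3$. There is no free path from $\B$ to $\A$ if and only if the following hold for some integer $d$:
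\begin{itemize}
\item[(1)] $\exp(\A)$ is obtained from $\exp(\B)$ by replacing three entries $d,d,d$ by $d+1,d+1,d+1$;
\item[(2)] $|\A|-|\A^H|=d+2$ for all $H\in\A\setminus\B$.
\end{itemize}
In that case the three hyperplanes are linearly independent, and they contain a flat $Z\in L(\A)$ of codimension four such that there is no free path from $\B_Z$ to $\A_Z$. Such pairs exist for every $\ell\ge4$ and every $\K$ of characteristic different from two.
\end{theorem}

Thus the assumption $\ell=3$ cannot be removed from \cite[Theorem 1.3]{AY}. It can still be removed from the application to Terao's conjecture in \cite[Corollary 3.2]{AY}. Call two pairs $\B\subset\A$ and $\B'\subset\A'$, possibly over different fields, \textbf{equivalent} if some isomorphism $L(\A)\simeq L(\A')$ maps $\B$ onto $\B'$.

\begin{theorem}\label{combin}
Let $\B\subset\A$ and $\B'\subset\A'$ be equivalent pairs with $|\A\setminus\B|\le3$. If three of $\A,\B,\A',\B'$ are free, then so is the fourth.
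\end{theorem}

Here three cannot be replaced by four, see Example \ref{four}. That example uses two different fields, and we do not know whether four is allowed over a fixed field. We also do not know whether the pairs in Theorem \ref{three} occur in characteristic two.

The proofs in \cite{AY} pass through the plus-one generated modules of the intermediate arrangements. We work instead with the square matrix of the inclusion $D(\A)\subset D(\B)$. Its minors give Theorem \ref{ineq}. For three hyperplanes without a free path, it reduces to a $3\times3$ linear matrix, whose shape can be recognized from the lattice.

In \S2 we collect known results and set up a notation that treats addition and deletion together. In \S3 we prove the theorems and give the examples.

\section{Preliminaries}

We use \cite{OT} as a general reference. Localizations $\A_X$ of free arrangements are free, and so are all arrangements of rank at most two. The module $\Omega^1(\A)$ of logarithmic $1$-forms and $D(\A)$ are dual to each other. We put $\deg\partial_{x_i}=\deg dx_i=0$. Hence $\A$ is free if and only if $\Omega^1(\A)$ is free, and then the degrees of a basis for $\Omega^1(\A)$ are the negatives of the exponents. The symbol $\doteq$ means equality up to a nonzero constant.

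\begin{theorem}[\cite{T1,T2}, see Chapter 4 of \cite{OT}]\label{terao}
Let $\C$ be free with exponents $(d_1,\ldots,d_\ell)$.
\begin{itemize}
\item[(1)] If $H\in\C$ and $\C\setminus\{H\}$ is free, then $|\C|-|\C^H|$ is an exponent of $\C$, and lowering it by one gives $\exp(\C\setminus\{H\})$.
\item[(2)] The characteristic polynomial of $\C$ is $\prod_i(t-d_i)$. In particular, $\exp(\C)$ is determined by $L(\C)$ and $\ell$, we have $\sum_i d_i=|\C|$, and $\sum_{i<j}d_id_j=\sum_{X\in L_2(\C)}(|\C_X|-1)$.
\end{itemize}
\end{theorem}

Subtracting the last formula from $\binom{|\C|}2=\sum_{X\in L_2(\C)}\binom{|\C_X|}2$ gives
\begin{equation}\label{b2}
\sum_i\binom{d_i}2=\sum_{X\in L_2(\C)}\binom{|\C_X|-1}2 .
\end{equation}

Now fix any pair $\B\subset\A$. Put $\E:=\A\setminus\B$, $k:=|\E|$ and $S_H:=S/(\alpha_H)$.

\begin{define}\label{setting}
For $J\subset\E$ and $H\in\E$, define $\C_J$, $F_J$, $c_H$ and a map $f_H\colon F\to S_H$, where $F:=F_\emptyset$, in one of the following two ways.
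\begin{itemize}
\item[$(+)$] $\C_J:=\B\cup J$, $F_J:=D(\C_J)$, $c_H:=|\B|-|(\B\cup\{H\})^H|$, and
$$\theta(\alpha_H)|_H=f_H(\theta)\,\frac{Q(\B)|_H}{Q((\B\cup\{H\})^H)}.$$
\item[$(-)$] $\C_J:=\A\setminus J$, $F_J:=\Omega^1(\C_J)$, $c_H:=|\A^H|-|\A|$, and
$$Q(\A)\,\omega\equiv f_H(\omega)\,Q(\A^H)\,d\alpha_H\pmod{\alpha_H}.$$
\end{itemize}
In both settings put $I_H:=f_H(F)$.
\end{define}

That $f_H$ takes polynomial values is Terao's theorem on the polynomial $B$ in the setting $(+)$, see \cite[Proposition 4.41]{OT}. For $(-)$ see \cite[\S2]{AM}; there $I_H$ is the \textbf{residue ideal} of Abe and Murai. In both settings $f_H$ is a nonzero $S$-linear map, and
$$
\deg f_H(\theta)=\deg\theta-c_H,\qquad F_J=\bigcap_{H\in J}\ker f_H .
$$
Unless a setting is specified, every statement below applies to both. Saito's criterion, for derivations and for forms, reads as follows.

\begin{theorem}[\cite{Sa}]\label{saito}
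Let $F$ be free. Then $\ell$ elements of $F_J$ form a basis for $F_J$ if and only if their determinant with respect to a basis for $F$ is $\doteq\prod_{H\in J}\alpha_H$.
\end{theorem}

For $X\in L(\A)$, let $P_X$ be the ideal of $X$. Regard $\B_X\subset\A_X$ as a pair in $V/X$, and denote its data by $F^X$, $f_H^X$ and $I_H^X$. For a prime ideal $\p\subset S$, let $X(\p)$ be the intersection of all $K\in\A$ with $\alpha_K\in\p$. Let $\alpha_H\in\p$ and $X=X(\p)$. The linear forms of $\A\setminus\A_X$ are units at $\p$. So $F_\p$ is generated by $F^X$ together with constant vector fields parallel to $X$, respectively constant forms, and $f_H$ agrees with $f_H^X$ up to a unit. Therefore
\begin{equation}\label{local}
(I_H)_\p=I_H^{X(\p)}(S_H)_\p .
\end{equation}
Since $I_H^X$ is homogeneous, $\p$ contains $I_H$ if and only if $I_H^{X(\p)}$ is a proper ideal. In particular, if $I_H$ is prime, then it is the ideal of a flat. In the setting $(-)$, both (\ref{local}) and the next lemma can be found in \cite{AM}.

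\begin{lemma}\label{unit}
Let $F$ be free. Then $\C_{\{H\}}$ is free if and only if $I_H=S_H$.
\end{lemma}

\noindent\textbf{Proof}.
If $I_H=S_H$, choose a homogeneous basis for $F$ with $f_H(\theta_1)=1$ and $f_H(\theta_i)=0$ for $i>1$. Then $\alpha_H\theta_1,\theta_2,\ldots,\theta_\ell$ form a basis for $\ker f_H$. Conversely, let $\C_{\{H\}}$ be free. By Theorem \ref{terao} (1), the degrees of a basis for $F_{\{H\}}$ arise from those for $F$ by replacing $c_H$ by $c_H+1$. So $F/F_{\{H\}}$ is nonzero in degree $c_H$, and $1\in I_H$. \owari

\begin{lemma}\label{glue}
Let $X\in L_2(\A)$ with $\B_X\ne\emptyset$, and let $\p=P_X$. There is $\eta\in F_\p$ such that $f_H(\eta)$ is a unit of $(S_H)_\p$ for all $H\in\E_X$, and such that each $\theta\in F$ admits $h\in S_\p$ with
$$f_H(\theta)=hf_H(\eta)\quad\mbox{for all }H\in\E_X.$$
Consequently:
\begin{itemize}
\item[(1)] For $H,K\in\E_X$ there is a rational function $g\ne0$ on $X$ such that $f_H(\theta)|_X=g\,f_K(\theta)|_X$ for all $\theta\in F$.
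\item[(2)] If $J\subset\E_X$, $\theta\in F_J$ and $K\in\E_X\setminus J$, then $\prod_{H\in J}\alpha_H$ divides $f_K(\theta)$ in $S_K$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}.
Take coordinates $x,y$ on $V/X$ with $\ker x\in\B_X$. A basis for $F^X$ is
$$
x\partial_x+y\partial_y,\ \ \eta=\frac{Q(\B_X)}x\partial_y\qquad\mbox{or}\qquad
\frac{dx}x,\ \ \eta=\frac{x\,dy-y\,dx}{Q(\A_X)},
$$
according to the setting. Each $f_H^X$ kills the first element and sends $\eta$ to a nonzero constant. This proves the first assertion. For (1), take $g=f_H(\eta)|_X/f_K(\eta)|_X$. In (2), $h$ is divisible by $\prod_{H\in J}\alpha_H$. In $S_K$ this product is, up to a constant, a power of a generator of $\p S_K$. So divisibility in $(S_K)_\p$ implies divisibility in $S_K$. \owari

\section{Main theorems}

\noindent\textbf{Proof of Theorem \ref{ineq}}.
We may assume that $k\ge1$. Fix $K\in\B$. Let $\theta_1$ be $\theta_E$ in the setting $(+)$, and $d\alpha_K/\alpha_K$ in the setting $(-)$. Since these two elements pair to $1$, there are homogeneous bases $\theta_1,\theta_2,\ldots,\theta_\ell$ for $F$ and $\theta_1,\psi_2,\ldots,\psi_\ell$ for $F_\E$. Order them so that $p_i:=\deg\theta_i$ and $q_i:=\deg\psi_i$ are nondecreasing for $i\ge2$. Thus $(p_i,q_i)=(d_i,e_i)$ in $(+)$, and $(p_i,q_i)=(-e_{\ell+2-i},-d_{\ell+2-i})$ in $(-)$.

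Write $\psi_j=\sum_i\varphi_{ij}\theta_i$ and $\Phi:=(\varphi_{ij})_{2\le i,j\le\ell}$. Then $\deg\varphi_{ij}=q_j-p_i$ and $\det\Phi\doteq\prod_{H\in\E}\alpha_H$. If $q_i<p_i$, then $\varphi_{st}=0$ for all $s\ge i\ge t$, which forces $\det\Phi=0$. So all $n_i$ are nonnegative.

For $2\le j<\ell$ put
$$
\E_j:=\{H\in\E\mid f_H(\theta_2)=\cdots=f_H(\theta_j)=0\},\qquad s_j:=\sum_{i>j}(q_i-p_i).
$$
We claim that
\begin{equation}\label{claim}
|\E_j|\le s_j,\mbox{ and if equality holds, then }\C_{\E_j}\mbox{ is free.}
\end{equation}
The rows of $\Phi$ with index $i>j$ have a nonzero maximal minor $\delta$, and $\deg\delta\le s_j$. For $H\in\E_j$, the nonzero vector $(f_H(\theta_i))_{i>j}$ gives a linear relation among these rows modulo $\alpha_H$. So $\prod_{H\in\E_j}\alpha_H$ divides $\delta$, which proves the inequality. If equality holds, then $\delta\doteq\prod_{H\in\E_j}\alpha_H$. The elements $\theta_1,\ldots,\theta_j$ and the $\psi_t$ indexed by the columns of $\delta$ lie in $F_{\E_j}$ and have determinant $\delta$. So Theorem \ref{saito} proves (\ref{claim}).

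Let $t_H:=\min\{p_i\mid f_H(\theta_i)\ne0\}$. Then $t_H\ge c_H$, and by Lemma \ref{unit} equality holds if and only if $\C_{\{H\}}$ is free. Summation by parts gives
$$
\sum_{H\in\E}t_H=kp_2+\sum_{j=2}^{\ell-1}(p_{j+1}-p_j)|\E_j|,\qquad
\sum_{i=2}^\ell p_i(q_i-p_i)=kp_2+\sum_{j=2}^{\ell-1}(p_{j+1}-p_j)s_j.
$$
Put $\Delta:=\sum_ip_i(q_i-p_i)-\sum_Hc_H$. Then
\begin{equation}\label{key}
\sum_{H\in\E}(t_H-c_H)+\sum_{j=2}^{\ell-1}(p_{j+1}-p_j)(s_j-|\E_j|)=\Delta .
\end{equation}
All terms on the left are nonnegative. Hence $\C_{\{H\}}$ is non-free for at most $\Delta$ hyperplanes $H\in\E$.

It remains to compute $\Delta$. We indicate the setting by a superscript. For $X\in L_2(\A)$ put $k_X:=|\E_X|$. With $X$ running over $L_2(\A)$, we have
$$
c_H^+=\sum_{X\subset H,\ X\notin\N}(|\B_X|-1),\qquad c_H^-=-1-\sum_{X\subset H}(|\A_X|-2).
$$
Apply (\ref{b2}) to $\A$ and $\B$ and subtract. Since $\sum_X\binom{k_X}2=\binom k2$, we get
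\begin{align*}
\sum_i\Big(d_in_i+\binom{n_i}2\Big)
&=\sum_{X\notin\N}\Big(k_X(|\B_X|-1)+\binom{k_X}2\Big)+\sum_{X\in\N}\binom{k_X-1}2\\
&=\sum_{H\in\E}c_H^++\binom k2-\sum_{X\in\N}(|\A_X|-1).
\end{align*}
As $\sigma=\binom k2-\sum_i\binom{n_i}2$, this says that $\Delta^+=\sigma-\sum_{X\in\N}(|\A_X|-1)$. Next, $\sum_{X\subset H}(k_X-1)=k-1$ gives $c_H^++c_H^-=-k+|\{X\in\N\mid X\subset H\}|$. Therefore
$$
\Delta^++\Delta^-=-\sum_in_i^2+k^2-\sum_{X\in\N}|\A_X|=2\sigma-\sum_{X\in\N}|\A_X|,
$$
and so $\Delta^-=\sigma-|\N|$. \owari
\medskip

\noindent\textbf{Proof of Corollary \ref{sparse}}.
Let $\C$ be free with $\B\subset\C\subsetneq\A$. Suppose that $\A\setminus\C$ has $j$ elements and spans $m$ edges of $\Gamma$. Apply Theorem \ref{ineq} to $\C\subset\A$. The non-adjacent pairs in $\A\setminus\C$ give $\binom j2-m$ distinct elements of $\N$. So $\C\cup\{H\}$ is non-free for at most $m-\sum_i\binom{n_i}2$ hyperplanes $H\in\A\setminus\C$. By the Cauchy--Schwarz inequality,
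$$
\sum_{i=2}^\ell\binom{n_i}2\ge\max\Big\{0,\ \frac{j^2}{2(\ell-1)}-\frac j2\Big\},
$$
so this number is less than $j$. Hence some $\C\cup\{H\}$ is free. Start from $\C=\B$ and repeat. \owari
\medskip

We turn to three hyperplanes. Let $\E=\{H_1,H_2,H_3\}$, and write $\alpha_i,S_i,f_i,I_i,c_i$ for the data of $H_i$. We identify $M:=F/F_\E$ with its image in $S_1\oplus S_2\oplus S_3$, and write its elements as $m=(m_1,m_2,m_3)$.

\begin{define}\label{exc}
The pair $\B\subset\A$ is \textbf{exceptional} in a given setting if $F$ is free and, after renumbering $\E$, the following hold:
\begin{itemize}
\item[(a)] $c_1=c_2=c_3$, and each $H_i\cap H_j$ $(i\ne j)$ lies on a hyperplane of $\B$;
\item[(b)] each $I_i$ is the ideal in $S_i$ of a flat $Y_i\in L(\A)$ with $Y_i\subset H_i$;
\item[(c)] $Y_2$ and $Y_3$ are distinct, have codimension three in $V$ and lie in $H_2\cap H_3$, while $Y_1=H_1\cap Y_2=H_1\cap Y_3$ has codimension four in $V$.
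\end{itemize}
\end{define}

\begin{prop}\label{structure}
Let $\B\subset\A$ be free with $k=3$ and without a free path. Then (1) and (2) of Theorem \ref{three} hold, and the pair is exceptional in both settings.
\end{prop}

\noindent\textbf{Proof}.
\textbf{Step I: the exponents}. Arrangements of at most three hyperplanes are free, so $\B\ne\emptyset$. Free pairs with $k\le2$ have free paths, so no $\C_J$ with $\emptyset\ne J\ne\E$ is free. Since $\sigma\le3$, Theorem \ref{ineq} forces $\sigma=3$ and $\N=\emptyset$. Thus three of the $n_i$ are $1$, the others are $0$, and $\Delta=3$.

Now (\ref{key}) shows that $t_H=c_H+1$ for all $H\in\E$, and that $|\E_j|=s_j$ whenever $p_j<p_{j+1}$. For such $j$ we have $s_j\in\{0,3\}$ by (\ref{claim}). Hence the three indices with $q_i=p_i+1$ have a common value $p_i=p$, and $t_H=p$ for all $H\in\E$. So $c_H=p-1$, which gives (a). In the setting $(-)$, put $d:=-p-1$ to obtain (1) and (2) of Theorem \ref{three}.

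The Hilbert series of $M$ is $3t^p/(1-t)^{\ell-1}$. Its minimal presentation matrix $\Psi$ is square with $\det\Psi\doteq\alpha_1\alpha_2\alpha_3$, so its size is at most three. Thus $M$ is generated by the three-dimensional space $W:=M_p$, and $\Psi$ is a $3\times3$ matrix of linear forms. We take its columns to be the relations.

The elements of $W$ are triples of linear forms. So $I_i$ is generated by at most three linear forms, and it is the ideal of a flat $Y_i$. By (\ref{local}) and Lemma \ref{unit}, the localization of $\C_{\{H_i\}}$ at $Y_i$ is not free. Hence $Y_i$ has codimension three or four in $V$. We record two facts.
\begin{itemize}
\item[(i)] $Y_1,Y_2,Y_3$ are not all equal to one flat $Y$ of codimension three. Indeed, this would contradict Theorem \ref{ineq} for $\B_Y\subset\A_Y$ in $V/Y\simeq\K^3$, where $\sigma\le2$.
\item[(ii)] No nonzero $m\in W$ has two zero components. Indeed, if $m_i=m_j=0$, then the third component is divisible by $\alpha_i\alpha_j$ by Lemma \ref{glue} (2).
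\end{itemize}

\textbf{Step II: some $Y_i$ has codimension four}. Assume not. Then for each $i$ there is $0\ne m^i\in W$ with $m^i_i=0$. By Lemma \ref{glue} (2) and (ii), $m^i_j=\lambda_{ij}\alpha_i$ with $\lambda_{ij}\in\K\setminus\{0\}$ for $j\ne i$. So every $Y_j$ lies in $X:=H_1\cap H_2\cap H_3$. By (i), $X$ has codimension two.

Apply Lemma \ref{glue} to $X$ and $m^1$. Since $m^1_1=0$, we have $h=\alpha_1h'$ with $h'\in S_\p$. Hence $\lambda_{1j}=h'f_j(\eta)$ for $j=2,3$. It follows that $f_2(\eta)|_X/f_3(\eta)|_X$ is the constant $\lambda_{12}/\lambda_{13}$. So $I_2$ and $I_3$ have the same restriction to $X$, that is, $Y_2=Y_3$. By symmetry $Y_1=Y_2$, contradicting (i).

\textbf{Step III: the matrix $\Psi$}. We may now assume that $Y_1$ has codimension four. Fix a basis for $W$. Lift its first components to a column vector $w=(w_1,w_2,w_3)^t$ of linear forms on $V$. Then $\alpha_1,w_1,w_2,w_3$ are linearly independent. Put
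$$
\Lambda(w):=\begin{pmatrix}0&w_3&-w_2\\-w_3&0&w_1\\w_2&-w_1&0\end{pmatrix}.
$$
We have $w^t\Lambda(w)=0$, and the adjugate of $\Lambda(w)$ is $ww^t$. Modulo $\alpha_1$, the columns of $\Psi$ are linear syzygies of $w$, hence $\K$-linear combinations of the columns of $\Lambda(w)$. They are $\K$-independent modulo $\alpha_1$. Otherwise $\alpha_1m=0$ for some $0\ne m\in W$, against (ii). So after column operations,
$$
\Psi=\Lambda(w)+\alpha_1T
$$
with a constant matrix $T$. Since $\det\Psi\equiv\alpha_1w^tTw$ modulo $\alpha_1^2$, we have $w^tTw\doteq\alpha_2\alpha_3$ in $S_1$. Factors of a nonzero polynomial in $w_1,w_2,w_3$ involve only these variables. Hence $w^tTw=(a^tw)(b^tw)$ for some $a,b\in\K^3$. Then $T-ab^t$ is alternating, so it equals $\Lambda(\tau)$ for some $\tau\in\K^3$. Replacing $w$ by $w+\alpha_1\tau$, we obtain
$$
\Psi=\Lambda(w)+\alpha_1ab^t,\qquad\det\Psi=\alpha_1(a^tw)(b^tw).
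$$
After renumbering, $\alpha_2\doteq a^tw$ and $\alpha_3\doteq b^tw$. In particular the cross product $a\times b$ is nonzero. Put $w':=w+\alpha_1(a\times b)$. Since $\Lambda(a\times b)=ab^t-ba^t$, we also have
$$
\Psi=\Lambda(w')+\alpha_1ba^t,\qquad a^tw'=a^tw,\qquad b^tw'=b^tw.
$$
Thus $w^t\Psi\equiv0$ modulo $\alpha_2$, and $(w')^t\Psi\equiv0$ modulo $\alpha_3$.

As $\det\Psi$ is squarefree, $\Psi$ has rank two modulo each $\alpha_i$. The $i$-th components of the basis for $W$ form a nonzero vector of linear forms in its left kernel. The entries of $w$ have no common factor in $S_2$, and those of $w'$ have none in $S_3$. So this vector is a constant multiple of $w$ for $i=2$, and of $w'$ for $i=3$. Therefore
$$
Y_1=\{\alpha_1=0,\ w=0\},\qquad Y_2=\{w=0\},\qquad Y_3=\{w'=0\},
$$
and (c) holds. \owari
\medskip

The next example shows that this case occurs.

\begin{example}\label{ten}
Assume that $\K$ does not have characteristic two, and let $x_0,\ldots,x_3$ be coordinates on $\K^4$. Put $\beta_1=x_1-x_2$, $\beta_2=x_2-x_3$, $\beta_3=x_1+x_3$, and
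$$
Q(\A)=x_0\,\beta_1\beta_2\beta_3\prod_{i=1}^3(x_i^2-x_0^2).
$$
The arrangement $\A$ is not new. It belongs to DiPasquale's family of free arrangements with a non-free restriction \cite{D}. We check its freeness as in the multiple addition theorem \cite{ABCHT}. Let $(\gamma_{j1},\gamma_{j2},\gamma_{j3})$, $j=1,2,3$, be the basis for $\K^3$ dual to $\beta_1,\beta_2,\beta_3$. Then $\theta_E$ and the three derivations $\beta_j\sum_i\gamma_{ji}(x_i^2-x_0^2)\partial_{x_i}$ are independent elements of $D(\A)$. Their degrees add up to $10=|\A|$, so $\A$ is free with exponents $(1,3,3,3)$.

Let $\B$ be obtained from $\A$ by deleting
$$
H_1:x_0=0,\qquad H_2:x_1+x_0=0,\qquad H_3:x_2+x_0=0.
$$
In the coordinates $y_1=x_3-x_0$, $y_2=x_2-x_0$, $y_3=x_1-x_0$, $y_4=-x_3-x_0$, we have
$$
Q(\B)\doteq y_1y_2y_3y_4(y_1-y_2)(y_2-y_3)(y_3-y_4).
$$
So $\B$ is supersolvable, hence free, with exponents $(1,2,2,2)$. The restrictions of $\A$ to $H_1,H_2,H_3$ are defined by
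$$
x_1x_2x_3\beta_1\beta_2\beta_3,\qquad x_0(x_2^2-x_0^2)(x_3^2-x_0^2)\beta_2,\qquad x_0(x_1^2-x_0^2)(x_3^2-x_0^2)\beta_3 .
$$
Thus $|\A|-|\A^{H_i}|=4$ is not an exponent of $\A$, and no $\A\setminus\{H_i\}$ is free. Hence there is no free path from $\B$ to $\A$.
\end{example}

\noindent\textbf{Proof of Theorem \ref{three}}.
If there is no free path, then Proposition \ref{structure} gives (1) and (2). By Definition \ref{exc} (c), $H_1$ does not contain $H_2\cap H_3$, so the three hyperplanes are independent. The flat $Z:=Y_1$ lies in every $Y_i$. So by (\ref{local}) and Lemma \ref{unit}, in the setting $(+)$, no $\B_Z\cup\{H_i\}$ is free.

Conversely, assume (1) and (2), and suppose that $\A\setminus\{H\}$ is free for some $H\in\E$. By (2), $\A$ is not Boolean, so $\B\neq\emptyset$ by (1). By Theorem \ref{terao} (1), $\A\setminus\{H\}$ has fewer exponents $\ge d+2$ than $\A$, hence fewer than $\B$. This contradicts $n_i\ge0$ for the pair $\B\subset\A\setminus\{H\}$.

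For the existence, take the product of Example \ref{ten} with the Boolean arrangement in $\K^{\ell-4}$. \owari
\medskip

For Theorem \ref{combin} we need two more results. The first says that an exceptional pair is automatically a pair of free arrangements. The second implies that being exceptional is combinatorial once $F$ is free.

\begin{prop}\label{converse}
If $\B\subset\A$ is exceptional in one of the settings, then both $\A$ and $\B$ are free.
\end{prop}

\noindent\textbf{Proof}.
We have to show that $F_\E$ is free. Write $x,y,z$ for $\alpha_1,\alpha_2,\alpha_3$, and choose linear forms $v,u$ with $Y_2=\{y=z=v=0\}$ and $Y_3=\{y=z=u=0\}$. Put $X_{ij}:=H_i\cap H_j$.

On $X_{12}$, both $I_1$ and $I_2$ restrict to the ideal of $Y_1$. So the function $g$ of Lemma \ref{glue} (1) is constant there. The same holds on $X_{13}$. On $X_{23}$, the ideals $I_2$ and $I_3$ restrict to $(v)$ and $(u)$, so $g\doteq v/u$. After rescaling $f_2$, $f_3$ and $u$, every $m\in M$ satisfies
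\begin{equation}\label{spline}
m_1=m_2\ \mbox{on }X_{12},\qquad m_1=m_3\ \mbox{on }X_{13},\qquad um_2=vm_3\ \mbox{on }X_{23}.
\end{equation}
On $H_1\cap H_2\cap H_3$ this gives $(u-v)m_1=0$, and $I_1$ does not vanish identically there. So $u-v$ is a linear combination of $x,y,z$. The coefficient of $x$ is nonzero because $Y_2\ne Y_3$. Changing $u$ modulo $y,z$ and rescaling $x$, we may assume that $u=v+x$.

Let $\widetilde M\supset M$ be the module of all triples satisfying (\ref{spline}). It contains
$$
\mu_1=(y,0,y),\qquad\mu_2=(z,z,0),\qquad\mu_3=(v,v,u),
$$
and these generate it. Indeed, let $m\in\widetilde M$. Since $u$ and $v$ are coprime on $X_{23}$, subtracting a multiple of $\mu_3$ makes $m_2$ and $m_3$ vanish on $X_{23}$. Subtracting multiples of $\mu_1$ and $\mu_2$ then makes $m_2=m_3=0$. Now $yz$ divides $m_1$, so $m$ is a multiple of $y\mu_2=(yz,0,0)$.

Since $c_1=c_2=c_3$, the triples of linear forms in $M$ map onto the three-dimensional space of linear forms in $I_1$. So $M$ contains $\mu_1,\mu_2,\mu_3$, and $M=\widetilde M$. Choose a homogeneous basis $\theta_1,\ldots,\theta_\ell$ for $F$ such that $\theta_j\mapsto\mu_j$ for $j\le3$ and $\theta_j\in F_\E$ for $j>3$. Then
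$$
z\theta_1-y\theta_2,\quad u\theta_1-y\theta_3,\quad v\theta_2-z\theta_3,\quad\theta_4,\ \ldots,\ \theta_\ell
$$
lie in $F_\E$, and their determinant is $yz(v-u)=-xyz$. By Theorem \ref{saito}, $F_\E$ is free. \owari

\begin{prop}\label{transfer}
Let $\B\subset\A$ and $\B'\subset\A'$ be equivalent through $X\mapsto X'$, with $k$ arbitrary. Fix a setting, assume that $F$ and $F'$ are free, and let $H\in\E$.
\begin{itemize}
\item[(1)] $I_H$ is the unit ideal if and only if $I_{H'}$ is.
\item[(2)] If $I_H$ is the ideal of a flat $Y\subset H$, then $I_{H'}$ is the ideal of $Y'$.
\end{itemize}
\end{prop}

By Lemma \ref{unit}, part (1) is the theorem of Abe \cite{A1,A2} mentioned in \S1. We include a proof because it serves as the model for (2).
\medskip

\noindent\textbf{Proof}.
We may assume that $\A$ and $\A'$ are essential, and we use induction on their common rank $\ell$. If $\C_\emptyset$ or $\C_{\{H\}}$ is empty, then both ideals are the unit ideal. Otherwise $F$ has a homogeneous basis $\theta_1,\ldots,\theta_\ell$ in which $\theta_1$ is $\theta_E$, respectively $d\alpha_K/\alpha_K$ with $K\ne H$. Then $f_H(\theta_1)=0$. The same holds for $F'$. By Theorem \ref{terao} (2) we may assume that $\deg\theta_i=\deg\theta_i'$ for all $i$. Also $c_H=c_{H'}$.

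(1) Let $I_H$ be the unit ideal. Then $\deg\theta_i=c_H$ for some $i\ge2$. By (\ref{local}) and induction, $I_{H'}$ lies in no prime other than possibly the irrelevant one. If $I_{H'}$ were proper, then $f_{H'}(\theta_i')=0$. So $I_{H'}$ would be generated by at most $\ell-2$ forms of positive degree in $\ell-1$ variables. This contradicts Krull's height theorem. The converse follows by symmetry.

(2) Let $X\subset H$ be a flat. By (\ref{local}) at $P_X$, the homogeneous ideal $I_H^X$ is the ideal of $Y/X$ if $X\subset Y$, and it is the unit ideal otherwise. So (1), the induction hypothesis and (\ref{local}) show that
\begin{equation}\label{punct}
I_{H'}\mbox{ and the ideal of }Y'\mbox{ agree at every non-irrelevant prime.}
\end{equation}
Moreover $I_{H'}$ is proper by (1). Hence it vanishes on $Y'$, also when $Y'=\{0\}$.

Let $r$ be the codimension of $Y$ in $H$. As $I_H$ is generated by $r$ independent linear forms, at least $r$ of $\theta_2,\ldots,\theta_\ell$ have degree $c_H+1$. Therefore $I_{H'}$ is generated by linear forms and at most $\ell-1-r$ forms of degree at least two.

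Suppose that these linear forms do not generate the ideal of $Y'$. Then they vanish on a subspace $U$ with $Y'\subset U\subset H'$ and $\dim U=\dim Y'+1=\ell-r$. Let the linear form $\beta$ define $Y'$ in $U$. The restriction of $I_{H'}$ to $U$ is $\beta\mathfrak{a}$, where $\mathfrak{a}$ is generated by at most $\ell-1-r$ forms of positive degree in $\ell-r$ variables. So $\mathfrak{a}$ lies in a non-irrelevant prime. At this prime $\beta\mathfrak{a}\ne(\beta)$, contradicting (\ref{punct}). \owari
\medskip

\noindent\textbf{Proof of Theorem \ref{combin}}.
By symmetry we may assume that $\A$ and $\B$ are free. Use the setting $(+)$ if $\B'$ is known to be free, and $(-)$ if $\A'$ is. Then $F'$ is free.

Suppose that there is a free path from $\B$ to $\A$. Apply Lemma \ref{unit} and Proposition \ref{transfer} (1) to each of its steps, starting from $\C_\emptyset$. This shows that every member of the corresponding chain between $\B'$ and $\A'$ is free.

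If there is no free path, then $k=3$, and $\B\subset\A$ is exceptional by Proposition \ref{structure}. Condition (b) of Definition \ref{exc} passes to $\B'\subset\A'$ by Proposition \ref{transfer} (2). Conditions (a) and (c) concern only the lattice. So $\B'\subset\A'$ is exceptional, and Proposition \ref{converse} completes the proof. \owari
\medskip

We finish with the sharpness of these results. In Example \ref{ten}, both bounds of Theorem \ref{ineq} are attained with $k=3$. They are also attained for larger $k$.

\begin{example}\label{six}
Let $\A$ be as in Example \ref{ten}, and let $Q(\B)=x_0\beta_1\beta_2\beta_3$. Then $\B$ is Boolean, $k=6$ and $\sigma=12$. The graph $\Gamma$ has nine edges, and $\N$ consists of six flats, each on two hyperplanes. For every $H\in\E$ we have $c_H^+=0$ and $c_H^-=-4$. So neither $\B\cup\{H\}$ nor $\A\setminus\{H\}$ is free, by Theorem \ref{terao} (1). Both inequalities of Theorem \ref{ineq} read $6\le12-6$.
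\end{example}

\begin{example}\label{four}
For $n\ge3$, let $\A$ in $\mathbb{C}^3$ be defined by $(x^n-y^n)(y^n-z^n)(z^n-x^n)$. This reflection arrangement is free with exponents $(1,n+1,2n-2)$, see \cite{OT}. For every $H\in\A$, the number $|\A|-|\A^H|=2n-1$ is not an exponent. So no free path of positive length ends at $\A$.

For $3\le j\le n+1$, take $j-1$ planes dividing $x^n-y^n$ and one plane dividing $y^n-z^n$. They form a free subarrangement. As $n$ and $j$ vary, $k=3n-j$ takes every value $\ge5$. For $n=3$, the five planes containing one of two given intersection lines on a common plane of $\A$ form a supersolvable arrangement $\B$ with exponents $(1,2,2)$. This gives $k=4$.

Ziegler \cite[Example 4.1]{Z} showed that for $n=3$ there is a non-free arrangement $\A'$ over $\mathbb{F}_3$ with $L(\A')\simeq L(\A)$. The subarrangement $\B'$ corresponding to $\B$ is supersolvable, hence free. So Theorem \ref{combin} fails for $k=4$.
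\end{example}

\begin{cor}
Let $\K=\mathbb{C}$. Every pair of free arrangements $\B\subset\A$ in $\mathbb{C}^\ell$ with $|\A\setminus\B|=k$ is joined by a free path if and only if $\ell\le2$, or $k\le2$, or $(\ell,k)=(3,3)$.
\end{cor}

\noindent\textbf{Proof}.
The case $\ell\le2$ is trivial, and the other two positive cases are those of \cite{AY}. For the remaining cases, take products of Examples \ref{ten} and \ref{four} with Boolean arrangements. \owari

\end{document}
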